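\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\F{\mathbf{F}}
\def\OL{\mathcal{O}}
\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}
\def\PGL{\mathrm{PGL}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fh{\mathfrak{h}}
\def\ft{\mathfrak{t}}
\def\fA{\mathfrak{A}}
\def\fB{\mathfrak{B}}
\def\fC{\mathfrak{C}}
\def\fM{\mathfrak{M}}
\def\fN{\mathfrak{N}}
\def\fsl{\mathfrak{sl}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\wDelta{\widehat{\Delta}}
\def\wGamma{\widehat{\Gamma}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{df}[subsection]{Definition}
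\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title{The adelic closure of arbitrary triangle groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calegari computed the adelic closure of the triangle groups attached to regular polygons. We compute the adelic closure of every hyperbolic triangle group, cocompact or not, and more generally of every Zariski dense two-generator subgroup of $\SL_2(\C)$ with integral traces. No prime is excluded. The closure is defined by a congruence modulo an explicit ideal of a quaternion order, which measures the congruences between the group and the finite subgroups of $\SL_2(\C)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the congruence closure of an arbitrary hyperbolic triangle group. Let $T_1,T_2,T_3\in\SL_2(\C)$ satisfy $T_1T_2T_3=1$. Suppose that their traces $t_1,t_2,t_3$ are algebraic integers and that $\Delta=\langle -1,T_1,T_2\rangle$ is Zariski dense. The main example is
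$$t_i=-2\cos(\pi/a_i),\qquad a_i\in\{2,3,\dots,\infty\},\qquad 1/a_1+1/a_2+1/a_3<1,$$
where $\Delta=\Delta(a_1,a_2,a_3)$ is conjugate to the preimage in $\SL_2(\R)$ of the triangle group of that signature. Let $\Delta_0$ be the subgroup generated by $-1$ and all squares. It has index at most four, and its $\Z$-span $\Lambda_\Delta$ is an order in a quaternion algebra (compare \cite{Takeuchi}). This order is an algebra over
$$\OL=\Z[t_1^2,t_2^2,t_3^2,t_1t_2t_3],$$
which need not be integrally closed. Let $\wGamma$ be the norm one group of $\Lambda_\Delta\otimes\widehat\Z$, and let $\wGamma(\fA)$ be its subgroup of elements congruent to $1$ modulo an ideal $\fA$. Let $\wDelta$ and $\wDelta_0\subset\wGamma$ be the closures of $\Delta$ and $\Delta_0$ in $\Z[\Delta]\otimes\widehat\Z$. If $\Delta\subset\SL_2(\OL_L)$ for a number field $L$, these are also the closures in $\SL_2(\widehat\OL_L)$.

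Strong approximation \cite{Weisfeiler} shows that $\wDelta_0$ is open in $\wGamma$, but does not identify it. Building on Macbeath's work over finite fields \cite{Macbeath}, Clark and Voight \cite[Theorem~C]{CV} describe the projective closure of a triangle group at levels prime to $6a_1a_2a_3$; see \cite{DV} for further prime levels. In response to questions of McMullen \cite{CM}, Calegari \cite{Cal} found the closure at all primes for a one-parameter family $\Delta_n$, of signature $(n/2,\infty,\infty)$ for even $n$ and $(2,n,\infty)$ for odd $n$. We treat all $\Delta$ and all primes. The answer involves the following polynomials. Throughout, $\{i,j,l\}=\{1,2,3\}$. Put
$$P=\Z[x_1,x_2,x_3],\qquad w=x_1x_2x_3,\qquad R=\Z[x_1^2,x_2^2,x_3^2,w],\qquad M_i=Rx_i+Rx_jx_l,$$
$$\beta=x_1^2+x_2^2+x_3^2-w-4,\qquad \n=\beta M_1M_2M_3=\beta\cdot(w,\,x_1^2x_2^2,\,x_1^2x_3^2,\,x_2^2x_3^2)\subset R.$$

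A \emph{Schwarz triple} is the triple of traces of three matrices with product $1$ which generate a binary tetrahedral, octahedral or icosahedral group. Let $\varphi,\varphi'=(1\pm\sqrt5)/2$. Up to permutations, changes of two signs and Galois conjugation, Schwarz's list \cite{Schwarz} reads as follows:
\begin{center}
\begin{tabular}{|l|l|}
\hline
tetrahedral & $(0,1,1)$, $(1,1,1)$\\
octahedral & $(0,1,\sqrt2)$, $(1,\sqrt2,\sqrt2)$\\
icosahedral & $(0,1,\varphi)$, $(0,\varphi',\varphi)$, $(1,1,\varphi)$, $(1,\varphi,\varphi)$, $(-1,\varphi',\varphi)$, $(\varphi,\varphi,\varphi)$\\
\hline
\end{tabular}
\end{center}
Let $F$ be the free group on symbols $T_1,T_2$, let $F_0$ be its subgroup generated by squares, and let $F_0'=[F_0,F_0]$. We use the same letter $\rho$ for a Schwarz triple and for the representation of $F$ that it defines.

\begin{df}\label{level}
Let $I_\rho\subset R$ be the ideal of polynomials vanishing at $\rho$, and let $I\subset P$ be the ideal of polynomials vanishing at every Schwarz triple. Let $\delta_3=T_2T_1-T_1T_2$, define $\delta_1,\delta_2$ by cyclic permutation, and let $\epsilon=T_3T_2T_1-1$. Put
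$$N=\sum_i M_jM_l\,\delta_i+M_1M_2M_3\,\epsilon,\qquad
\fN=\sum_i (M_jM_l\cap I)\,\delta_i+(M_1M_2M_3\cap I)\,\epsilon,$$
and let $\cK=F_0'\cap\bigcap_\rho\ker\rho$. A subscript $\Delta$ means that we substitute $t_i$ for $x_i$ and the given matrices for the $T_i$.
\end{df}

\begin{theorem}\label{main}
The set $\fN_\Delta$ is an ideal of finite index in $\Lambda_\Delta$, and the closure of the image of $\cK$ in $\wGamma$ is exactly $\wGamma(\fN_\Delta)$. Consequently
$$\wDelta=\Delta\cdot\wGamma(\fN_\Delta),\qquad
[\wGamma:\wDelta_0]=\frac{\#\{g\in\Lambda_\Delta/\fN_\Delta:\ \det g\equiv1 \bmod \tr\fN_\Delta\}}{\#(\Delta_0\bmod\fN_\Delta)}.$$
\end{theorem}

The group $F_0/\cK$ does not depend on $\Delta$. It embeds in the product of $\Z^5$ and finitely many binary tetrahedral and icosahedral groups. By the theorem, this one group accounts for every local defect of $\wDelta_0$ and for all the interaction between different primes. The level has the following local form.

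\begin{theorem}\label{local}
Let $\m$ be a maximal ideal of $R$, for instance the preimage of a maximal ideal of $\OL$, and let $\F=R/\m$. After completing at $\m$, exactly one of the following holds.
\begin{enumerate}
\item $\n\not\subset\m$. Then $\Lambda_\Delta=M_2(\OL_\m)$, and $\m$ contains at most one of the ideals $I_\rho$. If it contains none, then $\fN_\Delta=\Lambda_\Delta$. If it contains $I_\rho$, then $\fN_\Delta=I_\rho\Lambda_\Delta$, and the closure of $\Delta_0$ in $\SL_2(\OL_\m)$ is the preimage of the reduction modulo $I_\rho\OL_\m$ of the binary tetrahedral or icosahedral group $\rho(F_0)$.
\item $\n\subset\m$, and either $\F\ne\F_2$ or all $x_i^2\in\m$. Then $\fN=N$, and the closure of $\Delta_0$ is the preimage of its image in the largest commutative quotient $\Lambda_\Delta/N_\Delta$ of $\Lambda_\Delta$.
\item $\F=\F_2$, and at least two of the $x_i^2$ are units. Then $\m$ contains exactly one ideal $I_\rho$, the triple $\rho$ is tetrahedral, and $\fN=I_\rho N$.
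\item $\F=\F_2$, and exactly one $x_i^2$, say $x_3^2$, is a unit. With $y_1=x_1x_3$ and $y_2=x_2$, the ideal $\fN$ is generated by
$$(x_3^2-1)\,y\,\delta_2\quad\text{and}\quad (y^3-2y)\,\delta_2,\qquad y\in\{y_1,\ y_2,\ y_1-y_2\}.$$
\end{enumerate}
\end{theorem}

For a triangle group, the signature controls which primes divide the level.

\begin{theorem}\label{primes}
Let $\Delta=\Delta(a_1,a_2,a_3)$, and let $p$ be any prime. The factor of $\wGamma$ at $p$ is $\SL_2(\OL\otimes\Z_p)$, and is contained in $\wDelta$, unless one of the following holds.
\begin{enumerate}
\item $\frac12\left(1+\frac1{a_1}\pm\frac1{a_2}\pm\frac1{a_3}\right)\in\Z[1/p]$ for some choice of signs.
\item Two of the three numbers $\frac12+\frac1{a_i}$ lie in $\Z[1/p]$.
\item $(t_1,t_2,t_3)$ is congruent to a Schwarz triple modulo a prime above $p$. In this case the prime-to-$p$ part of each finite $a_i$ is at most $5$.
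\end{enumerate}
\end{theorem}

For a general signature we leave the index as the ratio in Theorem~\ref{main}. Here is its value in three families.

\begin{theorem}\label{index}
The index $[\wGamma:\wDelta_0]$ is as follows.
\begin{enumerate}
\item Suppose that the $a_i$ are finite and pairwise coprime. Then $\wGamma=\SL_2(\widehat\OL)$. The index is $1$ unless the signature is a permutation of $(2p^k,3,5)$, $(2,3p^k,5)$ or $(2,3,5p^k)$ with $p$ an odd prime, when it is $|\SL_2(\Z[\varphi]/p)|/120$.
\item Suppose that the signature is $(m,n,\infty)$ with $m\ne n$ odd. Then $\wGamma=\SL_2(\widehat\OL)$. The index is $6$ if $\{m,n\}=\{3^r,5\cdot3^s\}$, or if $\{m,n\}=\{5\cdot3^r,5\cdot3^s\}$ with $r\equiv s\bmod 2$. Otherwise it is $1$.
\item Suppose that the signature is $(2,3,dp^k)$ with $p\ge7$ prime and $k\ge1$. The index is $\frac16\left(p-\left(\frac{-3}{p}\right)\right)$ for $d=2,6$, and $p(p^2-1)/24$ for $d=3,4$.
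\end{enumerate}
\end{theorem}

\begin{remark}
The group $\Delta_n$ of \cite{Cal} has traces $(-2,2,\zeta_n+\zeta_n^{-1})$. If the odd part of $n$ exceeds $3$, the primes above $2$ fall under Theorem~\ref{local}(2), and $N_\Delta=4S\oplus2S\delta_2$ in the notation of Section~\ref{two}. This is the level of the congruence found in \cite[Theorem~1.3]{Cal}. When comparing indices, note that $-1\in\Delta_n$, so for $n=2p^k$ the $p$-adic index is $(p^2-1)/2$, and not $p^2-1$ as stated in the arXiv version. For example, $\Delta_6=\Gamma^0(3)$ has index $4$.
\end{remark}

\begin{remark}
The three cases of Theorem~\ref{primes} parallel Swinnerton-Dyer's three kinds of exceptional primes \cite{SWD}. As in \cite{Cal}, we prove density by Burnside's basis theorem. The difference is that we compute the closure of $F$ once, over the four-dimensional ring $R$, and specialize afterwards, so that the ramification of $\OL$ plays no role. For odd $p$, large image theorems over general local rings are due to Pink \cite{Pink}, Bella\"iche \cite{Bel}, and Conti, Lang and Medvedovsky \cite{CLM}, and our Section~\ref{odd} uses Pink's method. At $p=2$ we rely instead on the reflection group containing $F$ with index two.
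\end{remark}

\section{Some preliminaries}

\subsection{The universal order}
Let $C=C^+\oplus C^-$ be the Clifford algebra over $P$ with generators $e_1,e_2,e_3$ and relations $e_i^2=1$, $e_je_l+e_le_j=x_i$. The elements
$$1,\qquad T_1=e_2e_3,\qquad T_2=e_3e_1,\qquad T_3=e_1e_2$$
are a basis of $C^+$. Reversal of products is an involution $u\mapsto\bar u$. On $C^+$ it gives a trace $\tr u=u+\bar u$ and a norm $\nr u=u\bar u$ with values in $P$, and $\tr T_i=x_i$. By the Cayley--Hamilton identities, every triple in $\SL_2(\C)$ with product $1$ is the image of $(T_1,T_2,T_3)$ under a homomorphism $C^+\to M_2(\C)$ preserving trace and norm. The trace form has determinant $\pm\beta^2$, so the basis remains independent whenever $\beta$ has nonzero image. Thus $C^+$ is the algebra generated by two generic elements of $\SL_2$ and their traces. We identify $F$ with $\langle T_1,T_2\rangle\subset (C^+)^\times$. It has index two in $W=\langle e_1,e_2,e_3\rangle$, which acts on $C^+$ by conjugation.

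The element
$$\omega=e_1e_2e_3-e_3e_2e_1=2e_1e_2e_3-x_1e_1+x_2e_2-x_3e_3$$
is central, and
$$\omega^2=\beta,\quad \delta_i=\omega e_i,\quad \epsilon=\omega e_1e_2e_3=\delta_1T_1,\quad
\tr\delta_i=0,\quad \tr\epsilon=\beta,\quad \nr\delta_i=\nr\epsilon=-\beta.$$
In particular $\delta_1,\delta_2,\delta_3,\epsilon$ is a $P$-basis of the ideal $J=\omega C^-=\delta_iC^+$.

Grade $C$ by $(\Z/2)^3$, giving $e_i$ the $i$th basis vector as its degree and $x_i$ the degree of $e_je_l$. The homogeneous components of $P$ are $R,M_1,M_2,M_3$, so $M_i^2\subset R$ and $M_jM_l\subset M_i$. The part of $C^+$ of degree zero is
$$\Lambda=R\oplus M_1T_1\oplus M_2T_2\oplus M_3T_3,$$
and $F\cap\Lambda=F_0$. From now on $N$ and $\fN$ are regarded as subsets of $\Lambda$. A superscript $0$ denotes the elements of trace zero. We write $[g,h]=ghg^{-1}h^{-1}$ in groups and $[u,v]=\ad(u)v=uv-vu$ in rings.

\begin{lemma}\label{order}
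The ring $\Lambda$ is the $\Z$-span of $F_0$, and $N$ is its commutator ideal. Hence $N$ is generated by $F_0'-1$ as a left or right ideal. Moreover $\tr N=\n$, $\nr N\subset\n$, and
$$\fh:=N^0=\bigoplus_i M_jM_l\,\delta_i.$$
The set $\fN$ is the ideal of elements of $N$ killed by every $\rho$. It is stable under $W$ and the involution, and $\cK\subset1+\fN$.
\end{lemma}

\begin{proof}
The span of $F_0$ is a ring stable under the involution. It contains $x_iT_i=T_i^2+1$ and $x_1T_1\cdot x_2T_2=x_1x_2\overline{T}_3$. It therefore contains their traces $x_i^2$ and $w$, and the elements $x_jx_lT_i$, so it is $\Lambda$.

The commutator ideal contains $[M_jT_j,M_lT_l]=M_jM_l\delta_i$ and $M_2M_3\delta_1\cdot M_1T_1$, and so contains $N$. As $N$ contains all commutators, it remains to see that $N$ is an ideal. The module $\sum M_jM_le_i+M_1M_2M_3e_1e_2e_3$ is unchanged if the last three factors are permuted, because $x_iM_i\subset R$. By symmetry it is enough to multiply it on the right by $x_3e_1e_2$. It is preserved, since $e_1\cdot e_1e_2=e_2$, $e_2\cdot e_1e_2=x_3e_2-e_1$ and $e_3e_2e_1\cdot e_1e_2=e_3$.

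The assertions on traces and norms follow from the values for $\delta_i$ and $\epsilon$, and from $\nr(u+v)=\nr u+\nr v+\tr(u\bar v)$. Finally, $\beta(\rho)\ne0$, so the images of the $\delta_i$ and $\epsilon$ under $\rho$ are linearly independent. This gives the description of $\fN$.
\end{proof}

It follows that $R,\Lambda,N,\n,\fN$ and $\cK$ do not depend on the choice of a basis of $F$. Changes of basis allow us to permute the $x_i$ and to replace $x_i$ by $x_jx_l-x_i$. The following facts can be read from the table.
\begin{enumerate}
\item[(S1)] If $\rho$ is tetrahedral or octahedral, then $R/I_\rho=\Z$ and $\n$ has image $2\Z$. If $\rho$ is icosahedral, then $R/I_\rho=\Z[\varphi]$ and $\n+I_\rho=R$.
\item[(S2)] After a change of basis, $I_\rho$ is the ideal of one of $(0,1,1)$, $(0,1,\sqrt2)$, $(0,1,\varphi)$, $(0,\varphi',\varphi)$.
\end{enumerate}
We shall also use the identity
\begin{equation}\label{cheb}
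g^n=U_{n-1}(\tr g)\,g-U_{n-2}(\tr g)\qquad(g\in F),
\end{equation}
where $U_0=1$, $U_1=x$, $U_2=x^2-1$, $U_3=x^3-2x$ and $U_4=x^4-3x^2+1$.

\subsection{The adjoint representation}
Let $\cE$ be the image of $\Z[W]$ in the endomorphism ring of $\bigoplus P\delta_i$. It is generated by the operators $\pi_i(v)=v+e_ive_i$, which satisfy
$$\pi_i\delta_i=2\delta_i,\qquad \pi_i\delta_j=x_l\delta_i.$$
Let $\cE^+$ be the two-sided ideal generated by the $\pi_i\pi_j$ with $i\ne j$. Let $R_+=(x_1^2,x_2^2,x_3^2,w)\subset R$. The next lemma shows that the group action alone recovers most of the $R$-module structure of $\fh$.

\begin{lemma}\label{adjoint}
\begin{enumerate}
\item $R\cE^+=\cE^+$, and $\ad(\Lambda)\subset\cE^+$.
\item Every monomial $m\delta_i\in\fh$ other than $x_jx_l\delta_i$ is equal to $\pi_i(m'\delta_j)$ for some $j\neq i$ and some monomial $m'\delta_j\in\fh$ with $\deg m'=\deg m-1$. Moreover $R_+\fh\subset\cE^+\fh$.
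\item Let $L$ be a finite $R[W]$-subquotient of $\fh$ killed by a power of a maximal ideal $\m$. Then $\m\cE^+$ kills every simple $\Z[W]$-quotient of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\pi_i\pi_j\pi_i=x_l^2\pi_i$ and $\pi_i\pi_j\pi_l\pi_i=w\pi_i$. Applying one of these to one of the two factors of $\pi_i\pi_j$ multiplies it by any chosen generator of $R$. From $[e_1e_2,v]=(e_2v+ve_2)e_1-(e_1v+ve_1)e_2$, for $v\in\sum Pe_i$, we get
$$\ad(x_3T_3)=\pi_1\pi_2-\pi_2\pi_1,\qquad \ad(x_1x_2T_3)=\pi_1\pi_3\pi_2-\pi_2\pi_3\pi_1.$$
This proves (1).

The monomials of $M_2M_3$ are those monomials of $M_1$ which are not powers of $x_1$. For such a monomial $m\ne x_2x_3$, either $m/x_3$ is a monomial which is not a power of $x_2$, or $m/x_2$ is a monomial which is not a power of $x_3$. Accordingly $m\delta_1$ is $\pi_1((m/x_3)\delta_2)$ or $\pi_1((m/x_2)\delta_3)$. Since $R_+\fh$ is spanned by monomials of degree at least $4$, applying this twice proves (2).

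For (3), note that $\m\cE^+$ is a two-sided ideal of $\cE$ by (1), and that it acts nilpotently on $L$.
\end{proof}

\subsection{Congruence subgroups}
Let $\m$ be a maximal ideal of $R$, with finite residue field $\F$ of characteristic $p$. Whenever $\m$ is fixed, we complete $R$ and all finite $R$-modules at $\m$ without changing the notation. For an ideal $\fA\subset\Lambda$, let $\Gamma(\fA)$ be the group of norm one elements of $1+\fA$. It is a pro-$p$ group if $\fA$ lies in the Jacobson radical. This applies to $N$ if $\n\subset\m$, since then $\nr(1+N)\subset1+\m$.

Let $\m_0=(2)+R_+$. If $\m\ne\m_0$, then $\Lambda$ contains an element $\theta$ of trace $1$. By Hensel's lemma,
\begin{equation}\label{hensel}
\text{for every $r\in\m$ there is $r'\in rR$ with $\nr(1+r'\theta)=1+r$.}
\end{equation}

\begin{lemma}\label{layer}
Suppose that $\m\neq\m_0$. Let $\fA^2\subset\fB\subset\fA$ be ideals in the radical of $\Lambda$ which are stable under $W$ and the involution. Then $g\mapsto g-1 \bmod \fB$ induces an isomorphism of $W$-modules $\Gamma(\fA)/\Gamma(\fB)\simeq\fA^0/\fB^0$.
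\end{lemma}

\begin{proof}
For $u\in\fA$ we have $\nr u\in\fB\cap R$. If $1+u$ has norm $1$, then $\tr u=-\nr u$, so $u\equiv u-\theta\tr u\bmod\fB$, and the right side has trace zero. Conversely, if $\tr u=0$, then \eqref{hensel} lets us correct the norm of $1+u$ by a factor in $1+\fB$.
\end{proof}

\begin{df}
Let $H=\Gamma(\fA)$ be $W$-stable and pro-$p$. A \emph{test map} is a continuous $W$-equivariant surjection $f:H\to V$ onto a finite simple $\Z[W]$-module. A \emph{linearization} of $H$ is a continuous $W$-equivariant surjective homomorphism $H\to\ft$ through which all test maps factor, where $\ft$ is an $R[W]$-subquotient of $\fh$ with $R_+\ft\subset\cE^+\ft$. A subgroup of $H$ \emph{spans} $\ft$ if its image generates $\ft$ as an $R$-module.
\end{df}

A normal subgroup of $W$ which acts on $H$ through a pro-$p$ group acts trivially on the target of any test map. We use Burnside's theorem in the following form.

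\begin{lemma}\label{burnside}
Let $H_s\to\ft_s$ be linearizations at finitely many distinct maximal ideals $\m_s$. If $D\subset\prod H_s$ is a $W$-stable subgroup which spans each $\ft_s$, then $D$ is dense.
\end{lemma}

\begin{proof}
Let $L'$ be the image of $D$ in $L=\prod\ft_s/\m_s^n\ft_s$. By the Chinese remainder theorem, $RL'=L$. Hence
$$L'\supset\cE^+L'=\cE^+RL'=\cE^+L\supset R_+L.$$
As $R=\Z+R_+$, it follows that $L'=L$. If $D$ were not dense, it would have proper image in a finite nilpotent quotient of $\prod H_s$ on which $W$ acts. It would then have proper image in the abelianization, and so trivial image in some simple quotient of that module. This quotient factors through $L$ for large $n$, a contradiction.
\end{proof}

\section{The image away from $\n$}\label{good}

In this section we fix $\m$ with $\n\not\subset\m$. Then $\beta$ and two of the $x_i^2$, say $x_2^2$ and $x_3^2$, are units. The basis $1,x_2x_3T_1,x_2T_2,x_3T_3$ of $\Lambda$ has unit discriminant. Hence $N=\Lambda\simeq M_2(R)$ and $C^+=\Lambda\otimes_RP$, and $W$ acts through $\PGL_2(R)$. The ring $R$ is a completion of $\Z[w,x_2^{\pm2},x_3^{\pm2}]$.

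Let $G$ be the image of $F$ in $\PGL_2(\F)$. Since $F_0$ spans $M_2(\F)$ over $\Z$, Dickson's classification \cite[II.8.27]{Huppert} leaves two possibilities.
\begin{enumerate}
\item $\m$ is \emph{polyhedral}: $G$ is $A_4$, $S_4$ or $A_5$. Choose a Schwarz triple $\rho$ whose projective representation has the same kernel as $F\to G$, and put $\fa=I_\rho R$.
\item $\m$ is \emph{generic}: $G\supset\PSL_2(\F)$, and either $|\F|\ge7$ or $G=\PGL_2(\F_5)$. Put $\fa=\m$.
\end{enumerate}
If $p=2$, then in both cases $G=\SL_2(\F)$ with $|\F|\ge4$. For $|\F|\geq 7$, the generic case of the next lemma is essentially the known rigidity of $\SL_2(\F)$ (see \cite{EM}).

\begin{lemma}\label{rigid}
If $\fb\subset\m$ is an ideal such that $F\to\PGL_2(R/\fb)$ factors through $G$, then $\fa\subset\fb$.
\end{lemma}

\begin{proof}
Suppose that $\m$ is polyhedral, and normalize $\rho$ by (S2). Then $T_1$ has order two in $G$, so $x_1^2\in\m$, and $x_2^2,x_3^2$ are units. Let $g$ be one of $T_1,T_2,T_3,T_2T_3^{-1}$, and let $n$ be its order in $G$. Then $g^n$ is scalar in $C^+/\fb C^+$. As $1,g$ is part of a basis of $C^+$, equation \eqref{cheb} gives $U_{n-1}(\tr g)\in\fb P$. In particular $x_1\in\fb P$. Since $\fb P\cap R=\fb$, the ideal $\fb$ contains $w$ and, in the four respective cases, the pair
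$$(x_2^2-1,\ x_3^2-1),\quad (x_2^2-1,\ x_3^2-2),\quad (x_2^2-1,\ U_4(x_3)),\quad (x_2^2x_3^2-1,\ U_4(x_3)).$$
These elements generate $I_\rho R$.

Now suppose that $\m$ is generic. We may assume that $R'=R/\fb$ is finite. The image $\Sigma$ of $F_0$ in $\SL_2(R')$ maps onto $\SL_2(\F)$ with scalar kernel. We claim that the kernel is trivial. This is clear for odd $p$. For $p=2$, the image of $F$ in $C^+/\fb C^+$ is a central extension of the perfect group $G$ by a group killed by $2$. The subgroup $\Sigma$ generated by its squares is therefore perfect. The claim follows because $\SL_2(2^r)$ has trivial Schur multiplier for $r\ge3$ \cite[V.25.7]{Huppert}.

Choose $\diag(\tau,1)\in G$ with $\tau^2\ne1$ and $\F_p(\tau)=\F$. We may assume that it acts on $M_2(R')$ as $d=\diag(\tilde\tau,1)$, where $\tilde\tau$ is the Teichm\"uller lift. Let $B\subset\Sigma$ be the lift of the upper unipotent subgroup, and let $1\ne u\in B$. The centralizer of $u$ is $R'[u]$, so this is the $R'$-span of the abelian group $B$, and it is stable under $d$. The eigenvalues $\tilde\tau,1,\tilde\tau^{-1}$ of $d$ are distinct modulo $\m$, and hence $R'[u]=R'+R'E_{12}$. Since $B=[d,B]$, the elements of $B$ have the form $1+bE_{12}$. The entries $b$ form a module over $\F'=\Z[\tilde\tau]\subset R'$ which maps bijectively to $\F$. Thus $\F'\simeq\F$, and after a diagonal conjugation $B=1+\F'E_{12}$.

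In the same way, the lower unipotent subgroup lifts to $1+c\F'E_{21}$ with $c\equiv1\bmod\m$. The element $(1+E_{12})(1-cE_{21})(1+E_{12})$ conjugates the first lift to the second, so its upper left entry $1-c$ is zero. Hence $\Sigma=\SL_2(\F')$. As $\Sigma$ spans $M_2(R')$ over $\Z$, we get $R'=\F'$.
\end{proof}

Taking $\fb=\m$ shows that $I_\rho\subset\m$ in the polyhedral case. Conversely, suppose that $I_{\rho'}\subset\m$. Then $G$ is a quotient of the projective image of $\rho'$, and so is equal to it. Thus $\m$ is polyhedral, and the lemma gives $I_\rho\subset I_{\rho'}$ and, by symmetry, equality. Therefore $\fN=\Lambda$ if $\m$ is generic, and $\fN=\fa\Lambda$ if $\m$ is polyhedral.

\begin{lemma}\label{lingood}
The map from $H=\Gamma(\fa\Lambda)$ to $\ft=\fsl_2(\fa/\fa^2)$ is a linearization with $\cE^+\ft=\ft$, and $F_0'\cap H$ spans $\ft$.
\end{lemma}

\begin{proof}
We have $\cE^+\ft\supset[\Lambda,\ft]=\ft$. Let $f$ be a test map. We must show that it kills $\Gamma(\fa^2\Lambda)$. The conjugates of $E_{12}$ span $\fsl_2(\Z)$, so this group is topologically generated by the subgroups $1+\fa^2E_{12}$ formed with respect to all bases of $R^2$. Fix any basis. Suppose that $\gamma\in1+\fa\Lambda$ has determinant $\lambda$ and that $f$ is invariant under conjugation by $\gamma$. Since $\gamma\in\diag(\lambda,1)H$, the map $f$ kills $1+(\lambda-1)\fa E_{12}$. If $p$ is odd, scalar matrices $\gamma$ give every $\lambda\in1+\fa$, and we are done.

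Let $p=2$. Then $W$ and $F_0$ have the same image in $\PGL_2(R/\fa)$. This is clear in the generic case, and in the polyhedral case it holds because $A_5$ is its own normalizer in $\PGL_2$ in characteristic zero. The units $x_2T_2$, $x_3T_3$, $\epsilon$ of $\Lambda$ act as the elements $T_2$, $T_3$, $e_1e_2e_3$ of $W$. Multiplying them by elements of $F_0$ and by scalars, we obtain three elements $\gamma\in1+\fa\Lambda$. They preserve $f$, because the kernel of $W\to\PGL_2(R/\fa)$ acts on $H$ through a pro-$2$ group. Their determinants $\lambda$ are $x_2^2$, $x_3^2$ and $-\beta$ up to squares of units. Now
$$\beta=w^2x_2^{-2}x_3^{-2}+x_2^2+x_3^2-w-4,$$
so $\partial\beta/\partial w\equiv1\bmod2$. The three differentials $d\lambda/\lambda$ are therefore a basis of the cotangent space $\m/(2,\m^2)$. Thus $\m$ is generated by $2$ and the three elements $\lambda-1$. Since $f$ also kills squares, it kills $1+\m\fa E_{12}$, as required.

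Let $K=F_0\cap H$, and let $V_0$ be the quotient of $\fsl_2(\F)$ by its scalar matrices. As an $\F[F_0]$-module, $V_0$ is absolutely irreducible and is the only simple quotient of $\fsl_2(\F)$. (For $p=2$, an invariant functional kills $E_{12}$, by the action of the diagonal torus, and so kills all its conjugates.) If $K$ does not span $\ft$, it is killed by a nonzero $R[F_0]$-map $\ft\to V_0$. Such a map comes from a linear form on $\fa/\m\fa$, so $K$ is scalar modulo some ideal $\fb\subsetneq\fa$. Let $\gamma\in\ker(F\to G)$. For $g\in F_0$ we have $[\gamma,g]\in K$, so $g\mapsto[\gamma,g]$ is a homomorphism $F_0/K\to\mu_2(R/\fb)$. It is trivial, because $F_0/K$ is $\SL_2(\F_3)$, $\SL_2(\F_5)$ or $\SL_2(\F)$ and has no quotient of order two. Thus $\gamma$ is trivial in $\PGL_2(R/\fb)$, contradicting Lemma~\ref{rigid}. So $K$ spans $\ft$. Since $\ft$ has no nonzero quotient with trivial $F_0$-action, so does $[F_0,K]\subset F_0'\cap H$.
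\end{proof}

\section{The image at odd primes dividing $\n$}\label{odd}

Suppose that $\n\subset\m$ and that $p$ is odd. By (S1), no $I_\rho$ lies in $\m$, so $\fN=N$. Following Pink \cite{Pink}, let $\Theta(u)=(u-\bar u)/2$. This is a bijection from $H=\Gamma(N)$ to $\fh$, with inverse $u\mapsto\sqrt{1+u^2}+u$, where the square root lies in $1+\n$. Since $[\delta_1,\delta_2]=\beta(T_3-\overline{T}_3)$, we have $[\fh,\fh]=\n\Lambda^0$.

\begin{lemma}\label{linodd}
The map $\Theta:H\to\ft=\fh/[\fh,\fh]$ is a linearization, and $F_0'$ spans $\ft$.
\end{lemma}

\begin{proof}
Put $\fh_1=\fh$ and $\fh_{n+1}=[\fh,\fh_n]$. These modules tend to zero, and $\n\fh_n\subset\fh_{n+1}$ by induction. For $g=a+u$ and $h=b+v$ in $H$, with $a,b\in1+\n$ and $u,v\in\fh$, we have
$$\Theta(gh)=bu+av+\tfrac12[u,v],\qquad [g,h]=1+[u,v]g^{-1}h^{-1}.$$
By the first formula, the sets $H_n=\Theta^{-1}(\fh_n)$ are subgroups with $H_n/H_{n+1}\simeq\fh_n/\fh_{n+1}$. By the second, $\Theta([g,h])\equiv[u,v]\bmod\fh_{n+2}$ if $v\in\fh_n$. Hence $H_2$ is the closure of $[H,H]$. With Lemma~\ref{adjoint}(2), this proves the first claim.

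Let $L$ be the $R$-module generated by $\Theta(F_0')$ and $\n\Lambda^0$. It is $W$-stable, so $[\Lambda,L]\subset L$ by Lemma~\ref{adjoint}(1). If $g=a+u\in F_0'$, $c\in R$ and $z\in\Lambda^0$, then
$$\Theta\bigl((g-1)(c+z)\bigr)=(a-1)z+cu+\tfrac12[u,z]\in L.$$
By Lemma~\ref{order}, $L$ contains $\Theta(N)=\fh$.
\end{proof}

\section{The $2$-adic image at primes dividing $\n$}\label{two}

Suppose that $\n\subset\m$ and that $p=2$. We postpone the case $\m=\m_0$ to \S\ref{origin}, and so may assume that $x_3^2$ is a unit. Then $S=R[T_3^2]$ is a quadratic \'etale $R$-algebra, with discriminant $x_3^2(x_3^2-4)$. We have $\delta_2s=\bar s\delta_2$ for $s\in S$, and $\delta_2^2=\beta$. The formula
$$\delta_2=(\overline{T}_3-T_3)T_1+x_1T_3+x_2-x_1x_3$$
shows that $C^+=P[T_3]\oplus P[T_3]\delta_2$. Write $M=M_2$ and $X=MS\delta_2$. Taking degree zero parts, and using $[T_3^2,X]=X$, we get
\begin{equation}\label{cartan}
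\Lambda=S\oplus X,\qquad N=X^2\oplus X,\qquad X^2=\beta M^2S=\n S.
\end{equation}
(This holds for any $p$ if $x_3^2(x_3^2-4)$ is a unit.) In particular $N^2\subset\m\Lambda$.

\begin{lemma}\label{shape}
We have $\fN=XY\oplus Y$, where $Y=M'S\delta_2$ for an $R$-submodule $M'\subset M$. If $\F\ne\F_2$, then $M'=M$. If $\F=\F_2$, then $M'\subset\m M$, and $\fN$ is as in Theorem~\ref{local}(3),(4). In all cases $\fN$ is generated as a one-sided ideal by the elements $\gamma-1$ with $\gamma\in F_0\cap\Gamma(\fN)$.
\end{lemma}

\begin{proof}
If $\F\ne\F_2$, then $\fN=N$ by (S1), and Lemma~\ref{order} applies. Let $\F=\F_2$. If $g,h$ is a basis of $F$, then by \eqref{cheb} the degree zero element $[g^m,h^n]-1$ generates the ideal $U_{m-1}(\tr g)U_{n-1}(\tr h)J$ of $C^+$, on either side.

Suppose that at least two of the $x_i^2$ are units. By the table, $\m$ contains a unique $I_\rho$, which is tetrahedral. The module $N$ is free and is the degree zero part of $J$, so $\fN=I_\rho N$ and $M'=I_\rho M$. For the last claim we may assume that $\rho=(0,1,1)$. The commutators $[T_1^2,T_3]$, $[T_2^3,T_3]$, $[T_3^3,T_2]$ give the ideal $(x_1,x_2^2-1,x_3^2-1)J=I_\rho J$. Now take degree zero parts.

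Suppose that only $x_3^2$ is a unit. Put $u=x_3^2-1$, $y_1=x_1x_3$ and $y_2=x_2$. Then $R\oplus M=\Z_2[[u,y_1,y_2]]$, graded by parity in $y_1,y_2$, and $M\oplus M^2$ is the ideal $(y_1,y_2)$. Exactly three ideals $I_\rho$ lie in $\m$. They correspond to the octahedral points
$$u=0,\qquad (y_1,y_2)=(\sqrt2,0),\ (0,\sqrt2),\ (\sqrt2,\sqrt2).$$
Let $M'$ be generated by $uy_1$, $uy_2$, $U_3(y_1)$, $U_3(y_2)$ and $U_3(y_1-y_2)$. These vanish at the three points, and the last may be replaced by $y_1y_2(y_1-y_2)$. So $M/M'$ is spanned over $\Z_2$ by $y_1,y_2,y_1^2y_2$, and $M^2/MM'$ by $y_1^2,y_2^2,y_1y_2$. Each of these two sets of functions is linearly independent on the three points. Hence $M'$ and $MM'$ are exactly the submodules of $M$ and $M^2$ vanishing there. As $\beta$ is a unit, $\fN=MM'S\oplus M'S\delta_2=XY\oplus Y$, and $J=C^+$. The commutators
$$[T_3^3,T_1^2],\quad [T_3^3,T_2^2],\quad [T_1^4,T_3],\quad [T_2^4,T_3],\quad [(T_1T_3^{-1})^4,T_3]$$
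give the ideal $M'C^+$, because $\tr(T_1T_3^{-1})=y_1-y_2$ and $x_3U_3(x_1)\equiv U_3(y_1)\bmod uy_1$. Its degree zero part is $\fN$.
\end{proof}

Consider the chain of ideals $\fN=\fA_0\supset\fB_0\supset\fA_1\supset\fB_1\supset\cdots$ given by
$$\fA_n=\m^n\fN,\qquad \fB_n=N\fA_n+\m\fA_n=\m^nXY\oplus\m^{n+1}Y.$$
They are stable under $W$ and the involution, and multiplication by $N$ on either side carries each of them into the next. Thus Lemma~\ref{layer} applies to consecutive terms.

\begin{lemma}\label{lintwo}
The map from $H=\Gamma(\fN)$ to $\ft=\fA_0/\fB_0=Y/\m Y$ is a linearization with $\cE^+\ft=\ft$, and $F_0'\cap H$ spans $\ft$.
\end{lemma}

\begin{proof}
The operator $\ad(T_3^2)^2\in\cE^+$ kills $S$, and acts on $X$ as the unit $x_3^2(x_3^2-4)$. Hence $\cE^+\ft=\ft$. Conjugation by $T_3$ acts on $X$ as left multiplication by $T_3^2$. So the $R$-span of the image of $F_0\cap H$ in $\ft$ is an $S$-module, and it is $\ft$ by Lemma~\ref{shape}. The map $\gamma\mapsto[T_3^2,\gamma]$ induces multiplication by the unit $T_3^4-1$, so $F_0'\cap H$ also spans $\ft$. In the same way, by Lemma~\ref{order}, $F_0'$ spans $N/(N^2+\m N)=X/\m X$.

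Let $f$ be a test map. It kills $\Gamma(\fA_n)$ for large $n$. We move up the chain to show that it kills $\Gamma(\fB_0)$.

\emph{Step 1: if $f$ kills $\Gamma(\fA_{n+1})$, then it kills $\Gamma(\fB_n)$.}
The group $F_0'\subset\Gamma(N)$ acts on $H$ through a pro-$2$ group, so $f$ kills $[F_0',H]$. Let $g\in F_0'$ and $h\in\Gamma(\fA_n)$ have components $\eta\in X$ and $\xi\in\m^nY$. Then
$$[g,h]\equiv1+\eta\xi-\xi\eta\bmod\fA_{n+1}.$$
Here $\xi$ is arbitrary modulo $\m^{n+1}Y$, the elements $\eta$ generate $X$ over $R$, and $\xi\eta=\overline{\eta\xi}$. Products of such commutators therefore give all $s-\bar s$ with $s\in\m^nXY$. Every trace zero element $z\in\m^nXY$ has this form: take $s=z\theta$, with $\theta\in S$ of trace $1$.

\emph{Step 2: if $\fA_n\subset\m N$ and $f$ kills $\Gamma(\fB_{n+1})$, then it kills $\Gamma(\fA_{n+1})$.}
In this case $\fA_n^2\subset\fB_{n+1}$, so $f$ induces a $W$-homomorphism on $L=\fA_n^0/\fB_{n+1}^0$. By Lemma~\ref{adjoint}(3) it kills $\m\cE^+L$, which contains the image of $\m^{n+1}Y$.

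\emph{Step 3: the case not covered by Step 2.}
By Lemma~\ref{shape}, this is the case $n=0$, $Y=X$, $\F\ne\F_2$, and we know that $f$ kills $\Gamma(\fB_1)$. Let $\fC=N^2+\fB_1$. We compute modulo $\fB_1$, which contains $2N^2$ and $N^4$. Given $\eta,\xi\in X$, by \eqref{hensel} there are elements $g=1+a+\eta$ and $h=1+b+\xi$ of $H$ with $a,b\in X^2$. Their norms give $a+\bar a\equiv\eta^2$ and $b+\bar b\equiv\xi^2$ modulo $X^4$. Thus $gh-hg\equiv[\eta,\xi]+\eta^2\xi+\xi^2\eta$. Multiplying by $g^{-1}h^{-1}$, which is $1-\eta-\xi$ modulo $N^2$, we find
$$[g,h]\equiv1+[\eta,\xi]+\eta\xi\eta+\xi\eta\xi\bmod\fB_1.$$
Let $D$ be the kernel of $f$ on $\Gamma(\fC)/\Gamma(\fB_1)=\fC^0/\fB_1^0$. It is stable under $R\cdot\ad(T_3^2)^2\subset\cE^+$, that is, under all multiples of the projection onto $X$. So $D$ contains $[\eta,\xi]$ and $R(\eta\xi\eta+\xi\eta\xi)$. Choose $r\in R$ with $r^2-r$ a unit. Replacing $\xi$ by $r\xi$ shows that $D\supset R\,\xi\eta\xi$.

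Taking $\xi=m\delta_2$ and $\eta=m's\delta_2$ gives $\xi\eta\xi=\beta m^2m'\bar s\delta_2$. Because $M$ has two generators, the products $m^2m'$ generate $M^3$, and so $D$ contains the image of $X^3$. As in Step 1, the elements $[\eta,\xi]$ generate $(X^2)^0$. Thus $f$ kills $\Gamma(\fC)$. The argument of Step 2 now applies with $L=N^0/\fC^0$.
\end{proof}

The special role of $\F_2$ in Step 3 is familiar from Riehm's work on local division algebras \cite{Riehm}. Here it corresponds to the tetrahedral and octahedral triples.

\subsection{The case $\m=\m_0$}\label{origin}
By the table, no $I_\rho$ lies in $\m_0$, so $\fN=N$. Let $\fM$ be the maximal ideal of $P=\Z_2[[x_1,x_2,x_3]]$, and put
$$H=\Gamma(N),\qquad H_n=H\cap(1+\fM^nJ),\qquad \fh_n=\fh\cap\fM^nJ.$$
Then $H=H_2$ and $\fh=\fh_2$.

\begin{lemma}\label{linorigin}
The map $g\mapsto g-1$ from $H$ to $\ft=\fh_2/\fh_3\simeq\F_2^3$ is a linearization on which $W$ acts trivially, and $F_0'$ spans $\ft$.
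\end{lemma}

\begin{proof}
For $u\in J$ we have $\nr u=-\beta q(u)$, where $q$ is a quadratic form over $P$, and $q(N)\subset M_1M_2M_3$ by Lemma~\ref{order}. For $v\in\fh$ and $\mu\in M_1M_2M_3$, the element $1+v+\mu\epsilon$ has norm one if and only if $\mu=q(v+\mu\epsilon)$. The right side is a contraction in $\mu$. So for each $v$ there is a unique solution, and it lies in $\fM^{2n}$ if $v\in\fh_n$. It follows that $g\mapsto g-1\bmod\fM^{n+2}J$ induces isomorphisms of $W$-modules
$$H_n/H_{n+2}\simeq\fh_n/\fh_{n+2}\qquad(n\ge2).$$
By Lemma~\ref{adjoint}(2), $\fh_{n+1}=2\fh_n+\sum_i\pi_i\fh_n$ for $n\geq 2$. Thus $W$ acts trivially on each $\fh_n/\fh_{n+1}$, and every test map has target $\F_2$, where $2$ and the $\pi_i$ act by zero. A test map which kills $H_{n+2}$ therefore kills $H_{n+1}$, and by induction it kills $H_3$. Finally,
$$[T_2^2,T_1^2]-1=x_1x_2\delta_3T_2^{-2}T_1^{-2}\equiv x_1x_2\delta_3\bmod\fM^3J,$$
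and this element and its cyclic permutations form a basis of $\ft$.
\end{proof}

\section{The adelic image}

We now let $\m$ vary, and indicate completions by a subscript. We first prove the universal form of Theorem~\ref{main}.

\begin{theorem}\label{universal}
The group $\cK$ is dense in $\prod_\m\Gamma(\fN_\m)$, where $\m$ runs over all maximal ideals of $R$.
\end{theorem}

\begin{proof}
We begin with a single factor $H=\Gamma(\fN_\m)$. Suppose that $\m$ is generic, so that $H=\SL_2(R_\m)$. The group $F_0$ surjects onto $\SL_2(\F)$, and so is dense in $H$ by Lemmas~\ref{lingood} and~\ref{burnside}. The finitely many normal subgroups $F_0'$ and $\ker\rho$ have nontrivial images in $G$, and these contain the perfect group $\PSL_2(\F)$. Taking iterated commutators, we see that the image of $\cK$ contains it too. The closure of $\cK$ is thus a normal subgroup of $H$ with prosolvable quotient. Since $H$ is perfect, it is all of $H$.

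For any other $\m$, the group $K=F_0'\cap H$ is dense in $H$, by Lemma~\ref{burnside} and Lemmas~\ref{lingood}, \ref{linodd}, \ref{lintwo} and~\ref{linorigin}. If $\cK$ is not dense, some test map $H\to V$ kills it, and $V$ is a quotient of $K/\cK$. Now $K\subset\ker\rho$ whenever $I_\rho\subset\m$. So $K/\cK$ embeds in the product of the groups $\rho(F_0')$ with $I_\rho\not\subset\m$, and $V$ is a $W$-composition factor of one of them. Each of them is the quaternion group $Q_8$ or $\SL_2(\F_5)$. Hence $p=2$, and $V$ is either the trivial module $\F_2$ or $Q_8/\{\pm1\}$.

Suppose that $\m\ne\m_0$. Then $\cE^+V=V$ by Lemmas~\ref{lingood} and~\ref{lintwo}, which excludes the trivial module. The module $Q_8/\{\pm1\}$ is a quotient of the lattice spanned by the elements of order four in $Q_8$. The lattice $\rho(\fh)$ spans the same rational vector space, and so has the same constituents modulo $2$. Hence $I_\rho\cE^+$ kills $V$. So does $\m\cE^+$, by Lemma~\ref{adjoint}(3). As $I_\rho+\m=R$, this is a contradiction.

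Suppose that $\m=\m_0$. Then $K=F_0'$ and $V$ is trivial. Let $\Pi$ be the image of $F_0$ in $\prod_\rho\rho(F_0)$, so that $[\Pi,\Pi]=K/\cK$. The existence of $V$ shows that $\Pi$ has a nonabelian $2$-group as a quotient. But the quotient of $\Pi$ by the central subgroup $Z=\Pi\cap\prod\{\pm1\}$ is a subdirect product of copies of $A_4$ and $A_5$, and so has no chief factor of order two. Every $2$-group quotient of $\Pi$ is thus an image of $Z$, and is abelian. This is again a contradiction.

By Lemma~\ref{burnside}, $\cK$ is now dense in any finite product of non-generic factors. We add the generic factors one at a time. Suppose that $\cK$ is dense in a finite product $H'$, but not in $H'\times\SL_2(R_\m)$. The only finite simple quotient of $\SL_2(R_\m)$ is $\PSL_2(\F)$. By Goursat's lemma, $\cK\to\PSL_2(\F)$ factors through $H'$, and hence through $\PSL_2(R/\m')$ for some generic $\m'\ne\m$. The resulting isomorphism $\PSL_2(R/\m')\simeq\PSL_2(R/\m)$ is $W$-equivariant. Both fields have at least five elements, so it is the composite of a field isomorphism and a conjugation. The field isomorphism therefore matches the values of $\tr^2/\det$ on $W$. These values are $x_i^2$ at $T_i$ and $-\beta$ at $e_1e_2e_3$, and they generate $R$. So $\m=\m'$, a contradiction.
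\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{local}]
By Lemma~\ref{order}, $\Lambda$ surjects onto $\Lambda_\Delta$, so $\fN_\Delta$ is an ideal. As $\Delta$ is Zariski dense, $\beta_\Delta\neq0$, at most one $t_i$ is zero, and $(t_1,t_2,t_3)$ is not a Schwarz triple. Hence $\n\prod_\rho I_\rho\subset\fN$ has nonzero image in $\OL$, and $\fN_\Delta$ has finite index.

By Theorem~\ref{universal}, the claim on the closure of $\cK$ follows once we lift each norm one element of $1+\fN_{\Delta,\m}$ to $\Gamma(\fN_\m)$. Take any lift $g\in1+\fN_\m$, and write $\nr(g)^{-1}=1+r$. Then $r\in\fN_\m$, and $r$ maps to zero in $\OL_\m$. If $\m\ne\m_0$, multiply $g$ by the element $1+r'\theta$ of \eqref{hensel}. If $\m=\m_0$, then $r=\beta\mu$ with $\mu\in M_1M_2M_3$. The element $\mu$ also maps to zero, since $\beta_\Delta$ is not a zero divisor in $\OL_\m$. Choose $\mu'\in\mu R_\m$ with $\mu'-\mu'^2=\mu$, and multiply $g$ by $1+\mu'\epsilon$, which has norm $1+r$. In both cases we obtain a lift of norm one. Since $\wGamma(\fN_\Delta)$ is open in $\wGamma$, we also get $\wDelta=\Delta\cdot\wGamma(\fN_\Delta)$.

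We have $\nr\fN\subset\tr\fN$, by Lemma~\ref{order} at $\m_0$ and by the existence of $\theta$ elsewhere. So the determinant of a class modulo $\fN_\Delta$ is well defined modulo $\tr\fN_\Delta$. The same corrections show that every class of determinant $1$ modulo $\tr\fN_\Delta$ lifts to $\wGamma$. This gives the formula for the index.

Theorem~\ref{local} now collects the descriptions of $\fN$ found in Sections~\ref{good}, \ref{odd} and~\ref{two}. (If $\F=\F_2$, then $\n\subset\m$, so its four cases are disjoint.)
\end{proof}

\section{The index for triangle groups}

Let $\Delta=\Delta(a_1,a_2,a_3)$, and put $\zeta_i=-\exp(\pi\sqrt{-1}/a_i)$, so that $t_i=\zeta_i+\zeta_i^{-1}$. Two roots of unity are congruent modulo a prime above $p$ if and only if their ratio has $p$-power order. We also use the standard isomorphism
\begin{equation}\label{res}
\Z[x]/(\Phi_d,\Phi_{dp^k})\simeq\F_p[x]/(\Phi_d)\qquad(k\ge1),
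\end{equation}
where $\Phi_d$ is the $d$th cyclotomic polynomial.

\begin{proof}[Proof of Theorem~\ref{primes}]
We have
$$\beta_\Delta=\zeta_1^{-2}\prod_{\pm,\pm}(1-\zeta_1\zeta_2^{\pm1}\zeta_3^{\pm1}),\qquad t_i=\zeta_i^{-1}(1+\zeta_i^2).$$
So a maximal ideal above $p$ contains $\beta_\Delta$ exactly in case (1), and contains two of the $t_i^2$ exactly in case (2). It contains the image of some $I_\rho$ only in case (3), and then each $\zeta_i^2$ is congruent to a root of unity of order at most $5$. Outside these cases, Theorems~\ref{main} and~\ref{local}(1) give the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{index}]
(1) The group $\Delta/\{\pm1\}$ is perfect, so $\Delta=\Delta_0$ does not embed in a prosolvable group. If $\n_\Delta\subset\m$, then $\Lambda_{\Delta,\m}^\times$ is prosolvable. Hence $\n_\Delta=\OL$ and $\wGamma=\SL_2(\widehat\OL)$. At a polyhedral prime above $p$ we must have $G=A_5$. The orders of the $T_i$ in $G$ are pairwise coprime and divide the $a_i$, so after a uniquely determined reordering they are $2,3,5$, and we may take $\rho=(0,1,\varphi)$. Then $a_1/2$, $a_2/3$ and $a_3/5$ are powers of $p$, and by coprimality only one of them differs from $1$. For these signatures, \eqref{res} with $d=4$, $3$ or $5$ gives $\OL/I_\rho\OL=\Z[\varphi]/p$. The image of $\Delta$ in $\SL_2(\Z[\varphi]/p)$ has order $120$ for odd $p$, and is the whole group for $p=2$.

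(2) The first two cases of Theorem~\ref{primes} do not occur, so $\n_\Delta=\OL$. The traces $t_1,t_2$ are units and $t_3=-2$. Hence $I_\rho\OL$ contains $2$ if $x_3(\rho)=0$, and in all cases $4-x_3(\rho)^2$ vanishes in $\OL/I_\rho\OL$. So each nonzero ring $\OL/I_\rho\OL$ is one of $\F_3,\F_4,\F_5,\F_9$. The image of $\Delta_0$ in the corresponding $\SL_2$ has index $1$ in the first three cases and $6$ in the last. The field $\F_3$ occurs at most once, since it forces $m$ and $n$ to be powers of $3$. The remaining factors give distinct $A_5$ quotients of $F$. By Goursat's lemma, the index is the product of the local indices.

The field $\F_9$ requires the prime-to-$3$ parts of $m$ and $n$ to lie in $\{1,5\}$ and not both to be $1$. There is then one prime above $3$. Modulo this prime, $t_3\equiv1$ and $-2\cos(\pi/3^r)\equiv-1$, while $-2\cos(\pi/(5\cdot3^r))$ is $-\varphi$ for even $r$ and $-\varphi'$ for odd $r$. The triples $(1,1,\varphi)$ and $(1,\varphi,\varphi)$ are in the table, whereas $(1,\varphi',\varphi)$ is not congruent to a Schwarz triple modulo $3$. This gives the list.

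(3) Here $\OL=\Z[t_3^2]$ and $\n_\Delta=(t_3^2(t_3^2-3))$. The only ideals $I_\rho\OL$ which can be proper are generated by $t_3^2-1$, $t_3^2-2$ and $U_4(t_3)$. Up to roots of unity, the numbers $t_3^2$, $t_3^2-1$, $t_3^2-2$, $U_4(t_3)$, $t_3^2-3$ are the values of $\Phi_2^2,\Phi_3,\Phi_4,\Phi_5,\Phi_6$ at $\zeta_3^2$. Only the one with index $d$ is a non-unit, and by \eqref{res} the quotient of $\OL$ by it is $\F_p$. For $d=3,4$, the index is that of the binary tetrahedral group in $\SL_2(\F_p)$. For $d=2,6$, equation \eqref{cartan}, with $T_2$ in place of $T_3$, gives
$$\Lambda_\Delta/\fN_\Delta=\F_p[T_2]\simeq\F_p[x]/(x^2+x+1).$$
Its norm one group is cyclic of order $p-\left(\frac{-3}{p}\right)$. The group $\Delta_0$ is generated by $-1$ and conjugates of the element $T_2$ of order three, so its image has order $6$.
\end{proof}

\end{document}
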